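# Spectral determinacy of odometer actions of nilpotent Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected simply connected nilpotent Lie group that has a lattice, and let $\mathfrak g$ be its Lie algebra. A $G$-odometer is an inverse limit of actions by translations on nilmanifolds $G/\Gamma_n$. It is shown that the class of $G$-odometers is spectrally determined if and only if the stabilizers of the regular points of $\mathfrak g^*$ span $\mathfrak g$. For these groups, and only for them, the odometers are exactly the locally faithful ergodic actions with discrete rational spectrum. The class is isospectral if and only if $G$ is Abelian. A single Heisenberg odometer is spectrally determined if and only if it is transitive.

## 0. Introduction

An ergodic probability preserving action $T$ of a locally compact group $G$ on a standard space $(X,\mu)$ gives rise to the Koopman representation $U_T(g)f=f\circ T_g^{-1}$ in $L^2(X,\mu)$. If $\Gamma_1\supset\Gamma_2\supset\cdots$ are lattices in $G$, the action on $\varprojlim G/\Gamma_n$ is called a *$G$-odometer*. For $G=\mathbb R^d$, von Neumann's theory [Ne] gives two properties of this class.

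- (P1) *Isospectrality*: odometers with equivalent Koopman representations are isomorphic.
- (P2) *Spectral determinacy*: if $T$ is an odometer and $U_R$ is equivalent to $U_T$, then $R$ is isomorphic to an odometer.

A single odometer $T$ is called *spectrally determined* if (P2) holds for it.

The extensions of von Neumann's theory in [Ma] and [HeK] concern sums of finite dimensional representations, so they do not apply to odometers of non-Abelian connected nilpotent groups. Danilenko and Lemańczyk [DL] examined the real Heisenberg group; see also [KL, §12.3], and [LSU] for the discrete Heisenberg group. They proved that transitive Heisenberg odometers are spectrally determined. They also showed that every non-degenerate one shares its maximal spectral type with a non-odometer, and they gave counterexamples to (P1) and (P2). We know of no answer to (P2) for other non-Abelian nilpotent Lie groups.

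Our purpose is to decide (P1) and (P2) for every connected simply connected nilpotent Lie group $G$ with a lattice. For $\ell\in\mathfrak g^*$ let $\mathfrak g_\ell=\{x:\ell([x,\mathfrak g])=0\}$, and call $\ell$ *regular* if $\dim\mathfrak g_\ell$ is minimal. The ideal
$$\mathfrak f:=\sum_{\ell\text{ regular}}\mathfrak g_\ell$$
is the *Frobenius semiradical* of Ooms [O1], who calls $\mathfrak g$ *quasi-quadratic* if $\mathfrak f=\mathfrak g$. Put $F:=\exp\mathfrak f$.

The main result is that **(P2) holds if and only if $\mathfrak f=\mathfrak g$** (Theorem 6.4). In that case the odometers have a spectral definition, as they do for $\mathbb R^d$: they are the ergodic actions with discrete kernel whose Koopman representation is a direct sum of irreducibles with rational coadjoint orbits. There are such groups of every nilpotency class, and some of them have the Heisenberg group as a quotient (Example 6.6). In contrast, **(P1) holds if and only if $G$ is Abelian** (Theorem 7.1).

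We also treat individual odometers. If the space of $F$-ergodic components of $T$ is transitive, then $T$ is spectrally determined (Theorem 6.1). Otherwise some finite extension of $T$ is not spectrally determined, provided that some prime divides only finitely many of the indices $[\Gamma_n:\Gamma_{n+1}]$ (Theorem 6.3). For Heisenberg groups neither the extension nor the proviso is needed (Corollary 6.5). For general $G$ we do not obtain an exact criterion for each single odometer.

Since (P2) does not pass to quotient groups, it cannot be proved by a direct induction along the central series. We use instead one Casimir operator that involves all the variables and has rational spectrum. Fixing the value of a central variable gives a Casimir operator of a smaller group, and this group depends on the value. Induction shows that these smaller groups act as odometers. The conclusions are then combined in a cohomology group, in the spirit of the concatenation theorems of Tao and Ziegler [TZ].

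Sections 1 and 2 contain preliminaries. Section 3 deals with cocycles, and Section 4 applies the results to actions. The induction is carried out in Section 5. Sections 6 and 7 are devoted to (P2) and (P1), and Section 8 to open problems.

## 1. Preliminaries on nilpotent groups

From now on $G$ is a connected simply connected nilpotent Lie group. Subgroups denoted by $A,F,M,N,G_j$ are connected and normal, and Gothic letters denote Lie algebras. We write $e(t)=e^{2\pi it}$ and identify a homomorphism to $\mathbb R$ with its differential. Representations are unitary and act on separable spaces.

We refer to [CG] for lattices and the orbit method. A lattice $\Gamma$ defines the rational structure $\operatorname{span}_{\mathbb Q}\log\Gamma$. The irreducible representation attached to the orbit of $\ell$ is denoted by $\pi_\ell$. We use four known facts.

- (R1) $\pi_\ell|_N$ is a direct integral of representations attached to restrictions to $\mathfrak n$ of points of the orbit of $\ell$.
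- (R2) If $C$ is an invariant homogeneous polynomial of degree $d$ on $\mathfrak g^*$, its symmetrization in the enveloping algebra acts in $\pi_\ell$ as $(2\pi i)^dC(\ell)$.
- (R3) $\pi_\ell(\phi)$ is compact for $\phi\in C_c(G)$.
- (R4) (Moore [Mo]) $L^2(G/\Gamma)$ is a direct sum of representations $\pi_\ell$ with $\ell$ rational. If $\log\Gamma$ is an additive group, each $\ell$ can be chosen integral on $\log\Gamma$.

A *period* of a polynomial $C$ on a real affine space is a vector $\mu$ with $\partial_\mu C=0$.

**Lemma 1.1.** *Given a rational structure, $\mathfrak f$ is rational, and there is an invariant polynomial on $\mathfrak g^*$ with rational coefficients whose space of periods is $\mathfrak f^\perp$.*

*Proof.* The common periods of all invariant polynomials form the annihilator of an ideal. This ideal is $\mathfrak f$, because $\mathfrak f$ is the smallest subalgebra whose symmetric algebra contains all the invariants ([O1], [O2, Remark 8]). The invariants are spanned by homogeneous rational ones. Choose finitely many nonconstant such polynomials whose common periods are $\mathfrak f^\perp$. Replace them by powers of pairwise different degrees and add them. ∎

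Let $\Gamma$ be a finitely generated nilpotent group with profinite completion $\widehat\Gamma$. The closure $\overline\Lambda$ of a subgroup $\Lambda$ in $\widehat\Gamma$ is $\widehat\Lambda$. A sequence in $\Gamma$ is *null* if it tends to $1$ in $\widehat\Gamma$.

A homomorphism from $\Gamma$ to a Polish group is *profinite* if it extends continuously to $\widehat\Gamma$. Equivalently, it tends to $1$ along null sequences, or its image lies in a profinite subgroup. We apply this term to actions, to representations, and, with target $PU(H)$, to projective representations. A projective representation $\rho$ is profinite if and only if the representation $\rho\otimes\bar\rho$ is. In that case $\rho$ is a direct sum of finite dimensional ones.

**Lemma 1.2.** *(i) Call a finite family of normal subgroups of $\Gamma$* ample *if it generates a subgroup of finite index. A homomorphism which is profinite on each member of an ample family is profinite.*

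*(ii) An irreducible finite dimensional projective representation of $\Gamma$ is scalar on a subgroup of finite index.*

*(iii) A character of a finite index subgroup of $\Gamma$ agrees on a smaller finite index subgroup with $e(\lambda)$, for some $\lambda\in\operatorname{Hom}(\Gamma,\mathbb R)$.*

*Proof.* (i) The closures of the images of the members are profinite groups normalized by the image of $\Gamma$. So this image lies in a finite extension of their product.

(ii) The closed group generated by the image and $\mathbb T$ is a compact nilpotent Lie group. Its identity component is central, hence scalar.

(iii) The character lifts to $\mathbb R$ on a subgroup of finite index. Real homomorphisms of finite index subgroups of a nilpotent group extend to the whole group. ∎

## 2. Odometers and framed actions

In this section we describe odometers by their fibres over nilmanifolds and draw a first consequence of the spectral hypothesis.

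A *$G$-space* is a nonsingular action on a standard measure space. It is called an odometer if it becomes isomorphic to one after passing to an equivalent measure. We write $X/N$ for the space of $N$-ergodic components, or *$N$-components*.

The following facts on induced actions are standard [Zi]. If $X$ has a factor $G/D$, then $X=G\times_DX_0$, where the $D$-space $X_0$ is the *fibre*. Every cocycle over $X$ is cohomologous to one induced from $X_0$. If $N$ has compact orbits in $G/D$, the $N$-components of $X$ are the $G$-translates of the spaces $N\times_{N\cap D}c$, where $c$ runs over the $(N\cap D)$-components of $X_0$.

The next lemma extends [DL, Lemma 5.10].

**Lemma 2.1.** *Let $X=\varprojlim G/\Gamma_n$, and let $G$ act on a nilmanifold $L/\Delta$ through a homomorphism $G\to L$. Every measurable equivariant map $X\to L/\Delta$ agrees almost everywhere with a continuous one that factors through some $G/\Gamma_n$.*

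*Proof.* Replace the target by $G/\Gamma_1\times L/\Delta$. By Ratner's measure classification [Ra], the image measure is the Haar measure of a subnilmanifold $L'/\Delta'$, where $L'$ is connected and contains the image of $G$.

By ergodicity, different characters of the torus $L'/[L',L']\Delta'$ give different eigenvalues of $X$. A finitely generated group of eigenvalues of $X$ comes from one $G/\Gamma_n$, so it is discrete. Hence $G$ maps onto $L'/[L',L']$, and therefore onto $L'$.

Thus $L'/\Delta'$ is a finite cover of $G/\Gamma_1$. On the fibre we get an equivariant map from $\varprojlim\Gamma_1/\Gamma_n$ to a finite set. It is invariant under a normal subgroup of finite index, whose ergodic components are clopen. ∎

**Corollary 2.2.** *An ergodic $G$-space with a factor $G/\Gamma$, where $\Gamma$ is a lattice, is an odometer if and only if $\Gamma$ acts profinitely on the fibre.*

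*Proof.* Necessity follows from Lemma 2.1. Conversely, an ergodic action of the compact group $\widehat\Gamma$ is transitive, and $\widehat\Gamma/K$ is an inverse limit of finite $\Gamma$-sets. ∎

**Lemma 2.3.** *If an odometer $X$ is not transitive, then neither is $X/[G,G]$.*

*Proof.* Suppose that all $\Gamma_n$ have the same image in $G/[G,G]$. Taking iterated commutators, we see that the lattices they induce in each quotient of the lower central series contain a fixed lattice. So $[\Gamma_1:\Gamma_n]$ is bounded. ∎

**Definition 2.4.** A *frame* of a $G$-space $X$ consists of a flag $1=G_0\subset\dots\subset G_m=G$ with $\dim G_j=j$, homomorphisms $\xi_j:G_j\to\mathbb R$ with kernel $G_{j-1}$, and measurable functions $f_j:X\to\mathbb T$ such that
$$f_j(gx)=e(\xi_j(g))f_j(x),\qquad g\in G_j.$$

A frame of $X$ gives a frame of the $G/G_j$-space $X/G_j$. Intersecting the flag with $N$, we also get a frame of almost every $N$-component.

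An action is *locally faithful* if its kernel is discrete. A probability preserving action has *rational spectrum* if, for some rational structure on $\mathfrak g$, its Koopman representation is a direct sum of representations $\pi_\ell$ with $\ell$ rational. Both properties depend only on the maximal spectral type. By (R4), odometers have both.

**Lemma 2.5.** *A locally faithful ergodic action with rational spectrum has a frame along every rational flag of ideals. In particular, nilmanifolds $G/\Gamma$ are framed.*

*Proof.* The space $L^2(X/G_{j-1})$ is spanned by $G_j$-eigenfunctions, and their eigenvalues are rational multiples of a single one. Each eigenspace is a $G$-invariant module over $L^\infty(X/G_j)$. By ergodicity it contains a function of modulus one. So it suffices to show that each $G_j$ acts nontrivially on $X/G_{j-1}$.

Let $K_j$ be the identity component of the kernel of the action on $X/G_j$. For an eigenfunction $f$ as above and $k\in K_j$, we have $f(kx)/f(x)=e(m_f(x)(k))$, where $m_f:X/G_j\to\operatorname{Hom}(K_j,\mathbb R)$ is equivariant. The group $G$ acts unipotently on the target, so Poincaré recurrence and ergodicity show that $m_f$ is constant. This constant depends only on the eigenvalue of $f$, and does so additively.

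Hence $\dim K_j-\dim K_{j-1}\le1$, and the difference is $0$ if $G_j$ acts trivially on $X/G_{j-1}$. Since $K_m=G$ and $K_0=1$, the latter never happens. ∎

## 3. Cocycles over profinite actions

Here we show that profinite behaviour of a cocycle along enough normal subgroups implies profinite behaviour on the whole group.

Let a finitely generated nilpotent group $\Gamma$ act on $P=\widehat\Gamma$ by left translations. A *projective cocycle* is a measurable map $\alpha:\Gamma\times P\to U(E)$, with $E$ a Hilbert space, such that $\alpha(\gamma\gamma',y)$ equals $\alpha(\gamma,\gamma'y)\alpha(\gamma',y)$ up to a scalar independent of $y$. It defines a projective representation in $L^2(P,E)$ by
$$(V_\alpha(\gamma)\psi)(\gamma y)=\alpha(\gamma,y)\psi(y).$$
This representation is profinite on a subgroup $\Lambda$ if and only if for every null sequence $\gamma_n\in\Lambda$ there are $u_n\in\mathbb T$ with
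$$u_n\alpha(\gamma_n,\cdot)\to1\quad\text{in measure}.\tag{3-1}$$
Cocycles over $P/K$ will be lifted to $P$, which does not affect (3-1).

We shall use the following observation.

(C) *A genuine cocycle of $\Lambda$ on $P$, with values in a Polish group, which tends to $1$ in measure along null sequences is a coboundary.*

Indeed, it extends to a cocycle of the free action of the compact group $\overline\Lambda$.

Let $\Lambda$ be normal. A scalar projective cocycle $\alpha$ is *tame along $\Lambda$* if, for almost every coset $c$ of $\overline\Lambda$, the projective representation of $\Lambda$ in $L^2(c)$ is profinite.

**Lemma 3.1.** *Let $\alpha$ be scalar. If $L^2(c)$ has a nonzero finite dimensional $V_\alpha(\Lambda)$-invariant subspace, then the projective representation of $\Lambda$ in $L^2(c)$ is profinite. In particular, if $V_\alpha$ is profinite on $\Lambda$, then $\alpha$ is tame along $\Lambda$.*

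*Proof.* Take the subspace irreducible, with orthonormal basis $(\psi_i)$. By ergodicity $\sum|\psi_i|^2$ is constant. Let $\gamma_n$ be null. By Lemma 1.2(ii), for large $n$ there are scalars $u_n$ with $u_n\alpha(\gamma_n,y)\psi_i(y)=\psi_i(\gamma_ny)$ for all $i$. This gives (3-1) on $c$.

For the last claim, split $L^2(P)$ into finite dimensional invariant subspaces and restrict them to the cosets. ∎

Let $\mathcal H$ be the group of scalar projective cocycles modulo coboundaries, written additively. It is a $\mathbb Z[P]$-module under $(s\alpha)(\gamma,y)=\alpha(\gamma,ys)$. For a normal subgroup $Q\subset P$ let $I(Q)$ be the ideal generated by the elements $s-1$, $s\in Q$. Note that $I(Q_1Q_2)=I(Q_1)+I(Q_2)$.

**Lemma 3.2.** *If $\alpha$ is tame along $\Lambda$, then $I(\overline\Lambda)^2\alpha=0$ in $\mathcal H$.*

*Proof.* For $s\in\overline\Lambda$, the ratio $\alpha(\gamma,ys)/\alpha(\gamma,y)$ is a genuine cocycle. The points $y$ and $ys$ lie in the same coset, so the ratio tends to $1$ in measure along null sequences in $\Lambda$. By (C) it is cohomologous to a cocycle $\alpha'$ of $\Gamma$ which is trivial on $\Lambda$.

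Normality and the cocycle identity give $\alpha'(\gamma,\lambda y)=\alpha'(\gamma,y)$ for $\lambda\in\Lambda$. So $\alpha'(\gamma,\cdot)$ is constant on the cosets of $\overline\Lambda$. Thus $(s'-1)(s-1)\alpha=0$ for all $s'\in\overline\Lambda$. These products generate $I(\overline\Lambda)^2$ as a left ideal. ∎

The next proof uses a group of lifted translations, a device familiar from Conze–Lesigne theory (see [HK]).

**Lemma 3.3.** *If $I(Q)^m\beta=0$ for an open normal subgroup $Q$ and some $m$, then $V_\beta$ is profinite.*

*Proof.* Let $\mathcal H_0$ be the submodule of classes with open stabilizer. By a *lift* of $s\in P$ we mean an operator $(S\psi)(y)=\phi(y)\psi(ys)$ with $|\phi|=1$.

*Claim A. If $\beta\in\mathcal H_0$, then $V_\beta$ is profinite.*

By ergodicity, the lifts that commute with $V_\beta$ form an extension of the stabilizer of $\beta$ by $\mathbb T$. This Polish group is compact. Its representation in $L^2(P)$ has finite multiplicities, because the stabilizer has finitely many orbits in $P$. The isotypic components are therefore finite dimensional. They are $V_\beta$-invariant, so Lemma 3.1 applies.

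*Claim B. If $(s-1)\beta\in\mathcal H_0$ for all $s\in Q$, then $\beta\in\mathcal H_0$.*

The class $(s-1)\beta$ is represented by a genuine cocycle $\delta$. By Claim A and Lemma 1.2(ii),(iii), there is $\lambda\in\operatorname{Hom}(\Gamma,\mathbb R)$ such that $e(-\lambda)V_\delta$ has a nonzero subrepresentation with finite image. The proof of Lemma 3.1, with $u_n=1$, and (C) show that $\delta$ is cohomologous to $e(\lambda)$.

Consider the Polish group $\mathcal Q$ of pairs $(S,\lambda)$, where $S$ is a lift of an element of $Q$ and $SV_\beta S^{-1}=e(\lambda)V_\beta$. We have just seen that $\mathcal Q/\mathbb T\to Q$ is onto. Its kernel is countable, since $e(\lambda)$ is a coboundary only if $\lambda$ takes rational values. So the kernel is discrete and the map is a local isomorphism.

Hence $\mathcal Q/\mathbb T$ has a compact open subgroup. The continuous homomorphism $(S,\lambda)\mapsto\lambda$ vanishes on it. Its image in $Q$ is therefore an open subgroup fixing the class of $\beta$.

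Repeated use of Claim B gives $I(Q)^k\beta\subset\mathcal H_0$ for $k=m,m-1,\dots,0$. Now apply Claim A. ∎

**Proposition 3.4.** *Let $\beta$ be a scalar projective cocycle.*

*(i) If $\beta$ is tame along each member of an ample family, then $V_\beta$ is profinite.*

*(ii) The same holds if $\beta$ is lifted from $P/K$ and is tame along a normal subgroup $\Lambda$ with $\overline\Lambda K=P$.*

*(iii) Let $\Lambda_0,\dots,\Lambda_{d-1}$ and $\Lambda_d,\dots,\Lambda_{2d-1}$ be two ample families. Suppose that for some $U(E)$-valued projective cocycle $\alpha$, each $V_{\alpha\beta^k}$ is profinite on $\Lambda_k$. Then $V_{\beta^q}$ is profinite for $q=(2d)!$.*

*Proof.* In each case we verify the hypothesis of Lemma 3.3.

(i) If the family has $r$ members and $Q=\prod\overline\Lambda_i$, then $I(Q)^{r+1}\subset\sum I(\overline\Lambda_i)^2$. Use Lemma 3.2.

(ii) By Lemma 3.2, $s\mapsto(s-1)\beta$ is a homomorphism on $\overline\Lambda$ whose values are fixed by $\overline\Lambda$. Since $K$ fixes $\beta$, its image is $I(P)\beta$, and
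$$(k-1)(s-1)\beta=(ksk^{-1}s^{-1}-1)\beta,\qquad k\in K.$$
As $P$ is nilpotent, a power of $I(P)$ annihilates $\beta$.

(iii) The image of $\alpha$ in $PU(E)$ is a genuine cocycle. It defines a homomorphism from $\Gamma$ to the Polish group $L^0(P,PU(E))\rtimes P$. By (3-1) this homomorphism is profinite on every $\Lambda_k$, and hence on $\Gamma$. By (C), $\alpha$ is cohomologous to a scalar projective cocycle $\alpha_0$.

Lemmas 3.1 and 3.2 now give $I(\overline\Lambda_k)^2(\alpha_0+k\beta)=0$. Put $Q=\prod_{k<d}\overline\Lambda_k\cap\prod_{k\ge d}\overline\Lambda_k$. Then
$$I(Q)^{2d+2}\subset\Big(\sum_{k<d}I(\overline\Lambda_k)\Big)^{d+1}\Big(\sum_{l\ge d}I(\overline\Lambda_l)\Big)^{d+1}\subset\sum_{k<d\le l}\big(I(\overline\Lambda_k)^2\cap I(\overline\Lambda_l)^2\big).$$
The summand indexed by $k,l$ annihilates $(l-k)\beta$. Therefore $I(Q)^{2d+2}q\beta=0$. ∎

## 4. Actions whose ergodic components are odometers

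We now construct nilmanifold factors one dimension at a time.

Let $X$ be an ergodic $G$-space with a factor $G/D$, where $D\supset M$ and $\Gamma=D/M$ is a lattice in $G/M$. Let $X_0$ be the fibre and put $Y_0=X_0/M$. Suppose that $f:X\to\mathbb T$ satisfies $f(mx)=e(\xi(m))f(x)$ for a nonzero $G$-invariant $\xi\in\operatorname{Hom}(M,\mathbb R)$. A typical translate of $f$ restricts to a function on $X_0$ with the same property, which we again denote by $f$. Then
$$\beta(\delta,y)=f(\delta x)/f(x),\qquad \delta\in D,\quad y=\text{the image of }x,\tag{4-1}$$
is a cocycle of $D$ on $Y_0$. After a choice of coset representatives it is a projective cocycle of $\Gamma$. When $Y_0$ has an invariant probability, $V_\beta$ is the natural representation of $D$ in $\bar fL^2(Y_0)$.

**Lemma 4.1.** *Suppose that $\Gamma$ acts profinitely on $Y_0$ and that $V_{\beta^q}$ is profinite for some $q\ge1$. Then $X\to G/D$ factors through $G/D_1$ for a closed cocompact subgroup $D_1\subset D$ with identity component $\ker\xi$.*

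*Proof.* An irreducible finite dimensional subspace of $\bar f^{\,q}L^2(Y_0)$ gives an equivariant map $X_0\to\mathbb C^r\setminus\{0\}$. The group $M$ acts on $\mathbb C^r$ by the scalars $e(\pm q\xi)$. By Lemma 1.2(ii), the image of $D$ in $U(r)$ is a finite extension of $\mathbb T$, so it is compact. By ergodicity the map takes its values in one orbit $D/D_1$. ∎

**Proposition 4.2.** *An ergodic framed $G$-space $X$ is an odometer in each of the following cases.*

*(i) $G=N_1\cdots N_r$, and for each $i$ almost every $N_i$-component is an $N_i$-odometer.*

*(ii) For some member $N$ of the flag, almost every $N$-component is an $N$-odometer and $X/N$ is the quotient of $G/N$ by a lattice.*

*Proof.* Suppose that we have a factor $G/D$ with $\Gamma=D/G_j$ a lattice in $G/G_j$. At the start we take $D=G$ in case (i) and $G/D=X/N$ in case (ii). We use the notation above with $M=G_j$ and $f=f_j$.

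We claim that $\Gamma$ acts profinitely on $Y_0$ and, if $j\ge1$, that $V_\beta$ is profinite. Granting this, Lemma 4.1 takes us from $j$ to $j-1$, and at $j=0$ Corollary 2.2 finishes the proof.

Let $N$ be one of the given subgroups. By Lemma 2.1 it has a compact orbit in $G/D$. By normality all its orbits are compact. So $\Lambda=(N\cap D)G_j/G_j$ is a lattice in $NG_j/G_j$, and it is normal in $\Gamma$.

For almost every $(N\cap D)$-component $c$ of $X_0$, the space $N\times_{N\cap D}c$ is an odometer. By Lemma 2.1 again,
$$c=\varprojlim(N\cap D)/\Gamma_n$$
for some lattices $\Gamma_n$ of $N$. The group $N\cap G_j$ has finitely many orbits in each $(N\cap D)/\Gamma_n$. Hence, for every $G$-invariant character of $N\cap G_j$, the corresponding eigenspace in $L^2(c)$ is a sum of finite dimensional representations of $N\cap D$. For the trivial character these have finite images.

The image $c'$ of $c$ in $Y_0$ is a $\Lambda$-component. Both $L^2(c')$ and $\bar fL^2(c')$ are invariant subspaces of eigenspaces of this kind. It follows that $\Lambda$ acts profinitely on $Y_0$, and that almost every $L^2(c')$ has a nonzero finite dimensional $V_\beta(\Lambda)$-invariant subspace.

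In case (i) the subgroups $\Lambda$ form an ample family. The claim follows from Lemma 1.2(i), Lemma 3.1 and Proposition 3.4(i).

In case (ii), $G/ND$ is a factor of $X/N$ which also lies above $X/N$. So the two coincide, and $\Lambda$ is ergodic on $Y_0$. Each characteristic subgroup of finite index in $\Lambda$ then has finitely many components in $Y_0$, and $\Gamma$ permutes them. These finite factors generate $Y_0$, because $\Lambda$ acts profinitely. Thus $Y_0=P/K$ with $\overline\Lambda K=P$, and Proposition 3.4(ii) applies. ∎

## 5. Casimir operators with rational spectrum

This section contains the main step. For the sake of the induction, it is stated for representations more general than Koopman ones.

Fix $A\subset G$ and a nonzero $G$-invariant $\chi\in\mathfrak a^*$. A *$\chi$-representation* of a closed subgroup containing $A$ is one in which $A$ acts by $e(\chi)$. A *system* $(U,X)$ consists of a $\chi$-representation $U$ of $G$, a $G/A$-space $X$, and a realization of $L^\infty(X)$ as a von Neumann algebra on the space of $U$ with $U(g)\phi U(g)^{-1}=\phi\circ g^{-1}$.

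Let $C$ be a real $G$-invariant polynomial on the affine space
$$\mathcal E=\{\ell\in\mathfrak g^*:\ell|_{\mathfrak a}=\chi\}.$$
We say that $C$ is *rational on $U$* if $C(\ell)\in\mathbb Q$ for almost every $\pi_\ell$ in the decomposition of $U$. This property passes to subrepresentations and to almost every member of a direct integral decomposition.

**Throughout this section $C$ has no nonzero periods.** Dividing by $\ker\chi$, we may assume in the proofs that $\mathfrak a=\mathbb Rz$ is central and $\chi(z)=1$.

**Lemma 5.1.** *Let $D/A$ be a lattice in $G/A$, and let $\sigma,\sigma'$ be irreducible finite dimensional $\chi$-representations of $D$. If $C$ is rational on $\operatorname{Ind}_D^G\sigma$ and on $\operatorname{Ind}_D^G\sigma'$, then $\sigma'\otimes\bar\sigma$ has finite image.*

*Proof.* By Lemma 1.2(ii), $\Delta=\ker\sigma$ is a lattice in $G$. It contains $\exp z$, and $\operatorname{Ind}_D^G\sigma\subset L^2(G/\Delta)$. By (R4), the constituents of $\operatorname{Ind}_D^G\sigma$ have the form $\pi_\ell$ with $\ell\in\mathcal E$ rational for $\Delta$.

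We first show that $C$ has rational coefficients in $\Delta$-rational coordinates. Apply a $\mathbb Q$-linear map $\kappa:\mathbb R\to\mathbb Q$ with $\kappa(1)=0$ to the coefficients of $C$, and call the result $C'$. At rational points $C'(\ell)=\kappa(C(\ell))$. So $C'$ is invariant under $\Delta$, hence under $G$, and it vanishes on the orbits of all the constituents.

Homogenize $C'$ by means of $z$ and symmetrize. By (R2), the resulting operator vanishes in $\operatorname{Ind}_D^G\sigma$. But it is a differential operator on a vector bundle over $G/D$ whose principal symbol is the leading part of $C'$. Therefore $C'=0$ for every $\kappa$, as required. The same conclusion holds for $\Delta'=\ker\sigma'$.

By Lemma 1.2, $\sigma$ and $\sigma'$ are scalar on a subgroup of finite index, and there their ratio is $e(\lambda)$ with $\lambda\in\operatorname{Hom}(G/A,\mathbb R)$. So $\Delta'$ is commensurable with the image of $\Delta$ under the automorphism $x\mapsto x-\lambda(x)z$. The $\Delta'$-rational points of $\mathcal E$ are thus the translates by $\lambda$ of the $\Delta$-rational points.

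Consequently both $C$ and $C(\cdot+\lambda)$ have rational coefficients in $\Delta$-rational coordinates. For every field automorphism $\tau$ of $\mathbb C$ we get $C(\cdot+\lambda^\tau)=C(\cdot+\lambda)$. The real and imaginary parts of $\lambda^\tau-\lambda$ are then periods of $C$, so they vanish. Hence $\lambda$ is rational, and $e(\lambda)$ has finite order on $D$. ∎

**Theorem 5.2.** *(i) Let $D/A$ be a lattice in $G/A$ and let $\rho$ be a $\chi$-representation of $D$. If $C$ is rational on $\operatorname{Ind}_D^G\rho$, then $\rho$ is a profinite projective representation of $D/A$.*

*(ii) Let $(U,X)$ be a system in which the $G/A$-space $X$ is ergodic and framed. If $C$ is rational on $U$, then $X$ is a $G/A$-odometer.*

*Proof.* We prove both statements together by induction on $\dim G/A$. The case of dimension $0$ is trivial.

*Step 1. Fixing a central variable.* Let $W\notin\mathfrak a$ be central modulo $\mathfrak a$, so that $[W,x]=\mu(x)z$. Then $\exp W$ acts on $\mathcal E$ as the translation by $-\mu$. So $\mu$ is a period of $C$. Hence $\mu=0$ and $W$ is central.

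Put $\mathfrak a'=\mathfrak a+\mathbb RW$. For $w\in\mathbb R$ let $\chi_w$ be the extension of $\chi$ with $\chi_w(W)=w$, and let $C_w$ be the restriction of $C$ to the hyperplane $\ell(W)=w$. The periods of $C_w$ form the annihilator of an ideal $\mathfrak n_w\supset\mathfrak a'$. Thus $C_w$ descends to a polynomial without nonzero periods for the triple $(N_w,A',\chi_w)$. The induction hypothesis applies to this triple.

Let $d=\deg C+1$. If a vector $\eta$ is a period of $d$ of the polynomials $C_w$, then $\partial_\eta C$ vanishes on $d$ parallel hyperplanes, so $\eta=0$. Therefore
$$N_{w_1}\cdots N_{w_d}=G\quad\text{whenever }w_1,\dots,w_d\text{ are distinct}.\tag{5-1}$$

*Step 2. Consequences of the induction hypothesis.* Let $U'$ be a $\chi_w$-representation of $G$ on which $C$ is rational.

(a) *If $(U',Y)$ is a system and $Y$ is a framed $G/A'$-space, then almost every $N_w$-component of $Y$ is an $N_w/A'$-odometer.*

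Indeed, $C_w$ is rational on $U'|_{N_w}$ by (R1). Decompose this representation over $L^\infty(Y/N_w)$ and apply (ii).

(b) *If $U'=\operatorname{Ind}_{D'}^G\rho'$ with $D'/A'$ a lattice, then $\Lambda_w=(N_w\cap D')/A'$ is a lattice in $N_w/A'$, and the projective representation $\rho'$ is profinite on $\Lambda_w$.*

Indeed, (a) for $Y=G/D'$ and Lemma 2.1 show that the $N_w$-orbits in $G/D'$ are compact. So $U'|_{N_w}$ is a direct integral of $G$-conjugates of $\operatorname{Ind}_{N_w\cap D'}^{N_w}\rho'$. Since $C_w$ is $G$-invariant, it is rational on this induced representation, and (i) applies.

By (5-1), any $d$ such lattices $\Lambda_w$ with distinct $w$ form an ample family in $D'/A'$.

*Step 3. Proof of (i).* Choose $W$ so that $D\cap A'=A\exp(\mathbb ZW)$, and put $D'=DA'$. Write $\rho$ as a direct integral of irreducible representations $\sigma$. For almost every $\sigma$, the polynomial $C$ is rational on $\operatorname{Ind}_D^G\sigma$.

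Let $\sigma(\exp W)=e(w)$. For each $k\in\mathbb Z$, the representation $\sigma$ extends to a $\chi_{w+k}$-representation $\sigma_k$ of $D'$, and $\operatorname{Ind}_{D'}^G\sigma_k\subset\operatorname{Ind}_D^G\sigma$. All the $\sigma_k$ define the same projective representation of $D'/A'$. By (b) and Lemma 1.2(i) it is profinite. So $\sigma$ is finite dimensional.

By Lemma 5.1, $\rho\otimes\bar\rho$ is a direct integral of representations with finite images. By dominated convergence it is profinite.

*Step 4. Proof of (ii).* Let $f$ be the first function of the frame. Choose $W$ so that $A'/A$ is the first subgroup of the flag and $f(\exp(tW)x)=e(t)f(x)$. Put $(Y,\nu)=X/A'$. For $k\in\mathbb Z$ set
$$U^k(g):=f^kU(g)f^{-k}=b_g^kU(g),\qquad b_g=f/(f\circ g^{-1})\in L^\infty(Y).$$
Each $U^k$ is equivalent to $U$, and $U^k(\exp tW)=e(kt)U(\exp tW)$.

The algebra $L^\infty(Y)$ and the operators $U(\exp tW)$ generate a commutative algebra $L^\infty(Y\times\mathbb R,m)$. The group $G$ acts on the first coordinate, and the ergodic components of $m$ have the form $\nu_\omega\times\delta_{w(\omega)}$. The $G$-invariant functions commute with all the $U^k$. Decomposing over them, we get for almost every $\omega$ representations
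$$U^k_\omega(g)=b_g^kU_\omega(g),\qquad k\in\mathbb Z.$$
Here $U^k_\omega$ is a $\chi_{w(\omega)+k}$-representation on which $C$ is rational. It forms a system with the ergodic framed space $(Y,\nu_\omega)$, which does not depend on $k$. By (a), (5-1) and Proposition 4.2(i), $(Y,\nu_\omega)$ is a $G/A'$-odometer.

In particular, $\nu_\omega$ is equivalent to an ergodic invariant probability $\mu_\omega$. It depends measurably on $\omega$, by the Borel ergodic decomposition theorem [Va]. The invariant probability $\int\mu_\omega\,d\omega$ is equivalent to $\nu$, so it is ergodic. Hence it equals almost every $\mu_\omega$. Thus $\nu_\omega\sim\nu$, and $(Y,\nu)$ is an odometer. Fix a typical $\omega$ and put $w=w(\omega)$.

Choose a factor $G/D'$ of $Y$ with $\Gamma=D'/A'$ a lattice. Its fibre is $Y_0=\widehat\Gamma/K$. Let $\beta$ be the cocycle (4-1). The representation $U_\omega$ is given by a $U(E)$-valued cocycle over $Y$, which we may take to be induced from a cocycle $\alpha$ of $D'$ on $Y_0$. Then
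$$U_\omega^k\cong\operatorname{Ind}_{D'}^GV_{\alpha\beta^k}.$$
By (b), $V_{\alpha\beta^k}$ is profinite on $\Lambda_{w+k}$. Proposition 3.4(iii) shows that some $V_{\beta^q}$ is profinite. By Lemma 4.1, $X$ has a factor $G/D$ with $D/A$ a lattice in $G/A$.

By the imprimitivity theorem, $U=\operatorname{Ind}_D^G\rho$. The algebra of bounded functions on the fibre of $X$ over $G/D$ acts on the space of $\rho$, and $D$ acts on this algebra by conjugation with $\rho$. By (i) this action of $D/A$ is profinite. Corollary 2.2 completes the proof. ∎

## 6. On spectral determinacy of odometers

In this section actions preserve a probability measure.

**(A) Sufficient conditions.**

**Theorem 6.1.** *(i) If an ergodic action is locally faithful and has rational spectrum, then almost every $F$-component of it is an $F$-odometer.*

*(ii) Let $T$ be an odometer on $X$ such that $X/F$ is transitive. Then every ergodic action with the same maximal spectral type as $T$ is an odometer.*

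*Proof.* (i) By Lemma 2.5, almost every $F$-component $c$ is framed. Take $C$ from Lemma 1.1. It is rational on the Koopman representation, and it descends to a polynomial without nonzero periods on $\mathfrak f^*$. By (R1), the latter is rational on $L^2(c)$ for almost every $c$. Apply Theorem 5.2(ii) to the group $F\times\mathbb R$, with $A=\mathbb R$ acting by $e(t)$.

(ii) Let $X'$ be the space of the other action. Part (i) applies to it. Choose a rational flag through $\mathfrak f$, and frame $X'$ along this flag.

Since $X/F$ is a nilmanifold, for each $G_j\supsetneq F$ some element of $G_j\setminus G_{j-1}$ acts trivially on $X/G_{j-1}$. This is a property of the maximal spectral type, so it holds for $X'$ too. Hence $G_j$ is transitive on the fibres of $X'/G_{j-1}\to X'/G_j$.

It follows that $X'/F$ is transitive. It is framed and has a finite invariant measure, so it is the quotient of $G/F$ by a lattice. Apply Proposition 4.2(ii). ∎

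**(B) Counterexamples.** As in [DL, Corollary 7.9], we perturb an odometer by a cocycle that comes from an Abelian factor.

**Proposition 6.2.** *Let $T$ be the odometer on $X=\varprojlim G/\Gamma_n$, and let $N\supset[G,G]$ be a rational subgroup such that $X/N$ is not transitive. Suppose that $T$ has an automorphism $\theta\ne\mathrm{id}$ with the following properties:*

*(a) $\theta$ preserves the fibres of $X\to G/\Gamma$ for some lattice $\Gamma\supset\Gamma_1$;*

*(b) $\theta$ acts trivially on the isotypic component of $\pi_\ell$ whenever $\mathfrak g_\ell\not\subset\mathfrak n$.*

*Then $T$ is not spectrally determined.*

*Proof.* The fibre of $X/N$ over $G/\Gamma N$ is an infinite profinite Abelian group $Y_0$, in which the free Abelian group $B=\Gamma N/N$ has dense image. The characters of $Y_0$ form an infinite subgroup of the torus $\operatorname{Hom}(B,\mathbb T)$. So they accumulate at $1$, and the orders of nontrivial characters tend to infinity as they approach $1$.

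We choose characters $\eta_n\to1$ and elements $\gamma_n\in n!B\cap\bigcap_{m<n}\ker\eta_m$ inductively. Put $O_n=\{\operatorname{Re}\eta_n>0\}\subset Y_0$. Taking $\eta_n\ne1$ close enough to $1$, and then $\eta_n(\gamma_n)$ close to $-1$, we can arrange that

- $O_n\triangle\gamma O_n$ has measure less than $2^{-n-2}$ if $\gamma$ is one of $\gamma_1,\dots,\gamma_{n-1}$ or belongs to a fixed basis of $B$;
- $O_n\triangle\gamma_nO_n$ has measure greater than $3/4$.

Then
$$b(\gamma,y)=\sum_n\big(1_{O_n}(\gamma y)-1_{O_n}(y)\big)$$
is a $\mathbb Z$-valued cocycle, and $|b(\gamma_n,\cdot)|=1$ on a set of measure at least $1/2$. Induce $b$ to a cocycle $\tilde b$ of $G/N$ on $X/N$. By (b), $\theta$ is trivial on $X/N$. Hence
$$R_gx:=\theta^{\tilde b(g,x)}T_gx$$
is a measure preserving action, and it agrees with $T$ on $N$.

We show that $U_R\cong U_T$, which also proves that $R$ is ergodic. Let $H\ne0$ be the isotypic component of $\pi_\ell$ in $U_T$. If $\mathfrak g_\ell\not\subset\mathfrak n$, then $U_R=U_T$ on $H$.

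If $\mathfrak g_\ell\subset\mathfrak n$, every tangent space of the closed orbit of $\ell$ contains $\mathfrak n^\perp$. So the orbit is the full preimage of its projection to $\mathfrak n^*$. By (R1), the isotypic component of $\pi_\ell$ in any representation is then a spectral subspace of its restriction to $N$. Therefore $H$ is also the isotypic component of $\pi_\ell$ in $U_R$, and it is a module over $L^\infty(X/N)$.

In this case both multiplicities are infinite. Indeed, the $\eta_n$ extend to orthogonal eigenfunctions $e_n$ of modulus one on $X/N$ whose eigenvalues tend to $0$. Let $0\ne h\in H$, and let $U$ be $U_T$ or $U_R$. Then $e_nh\to0$ weakly, while $\|U(\phi)e_nh\|\to\|U(\phi)h\|$ for $\phi\in C_c(G)$. So some $U(\phi)$ is not compact on $H$, and (R3) applies.

Finally, by (a), $R$ has the factor $G/\Gamma$, and $\gamma\in\Gamma$ acts on the fibre as $\theta^{b(\gamma,\cdot)}T_\gamma$. Lift each $\gamma_n$ to an $n!$-th power in $\Gamma$. This gives a null sequence, so $T_{\gamma_n}\to\mathrm{id}$ on the fibre. By ergodicity $\theta$ moves almost every point, so $R_{\gamma_n}\not\to\mathrm{id}$. By Corollary 2.2, $R$ is not an odometer. ∎

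**Theorem 6.3.** *Let $X=\varprojlim G/\Gamma_n$. Suppose that $X/F$ is not transitive and that some prime $p$ divides only finitely many of the indices $[\Gamma_n:\Gamma_{n+1}]$. Then there is a lattice $\Delta\subset\Gamma_1$ such that the finite extension $X^\sharp=\varprojlim G/(\Gamma_n\cap\Delta)$ of $X$ is not spectrally determined.*

*Proof.* We may assume that $p$ divides none of the indices. Put $N=F[G,G]$. By Lemma 2.3 for the group $G/F$, the space $X/N$ is not transitive.

There is a nonzero homogeneous rational polynomial $J$ on $\mathfrak g^*$ that vanishes at all non-regular points: take a nonzero minor of maximal size of the form $\ell([\cdot,\cdot])$. Choose a rational basis $\ell_1,\dots,\ell_m$ with $J(\ell_1)\ne0$, and multiply $\ell_2,\dots,\ell_m$ by a high power of $p$. By $p$-adic continuity of $J$,
$$\textstyle\sum a_i\ell_i\ \text{ is regular whenever all }a_i\in\mathbb Z\text{ and }p\nmid a_1.\tag{6-1}$$

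Let $(x_i)$ be the dual basis, and put $\mathfrak l=\sum\mathbb Zx_i$ and $\mathfrak l^+=\mathfrak l+\mathbb Zx_1/p$. Dividing all the $\ell_i$ by one integer preserves (6-1). So we may assume that $\exp\mathfrak l^+\subset\Gamma_1$, and that each term of degree at least $2$ in the Campbell–Hausdorff series maps $\mathfrak l^+\times\mathfrak l^+$ into $\mathfrak l$. Then $\Delta_q=\exp(q\mathfrak l^+)$ is a lattice for every $q\ge1$, and $\varepsilon=e(\ell_1\circ\log)$ is a character of order $p$ of $\Delta_1$. Let $\Delta=\ker\varepsilon$.

Put $q=[\Gamma_1:\Gamma_n]$. Since $\Gamma_n$ is subnormal in $\Gamma_1$, it contains all $q$-th powers, and hence it contains $\Delta_q$. As $p\nmid q$, the character $\varepsilon$ is nontrivial on $\Delta_q$. So the coverings $G/(\Gamma_n\cap\Delta)\to G/(\Gamma_n\cap\Delta_1)$ all have deck group $\Delta_1/\Delta$. A generator of this group defines an automorphism $\theta$ of $X^\sharp$. It satisfies (a) of Proposition 6.2 with $\Gamma=\Delta_1$.

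Every irreducible representation orthogonal to the $\theta$-invariant functions occurs in some $\operatorname{Ind}_{\Delta_q}^G\varepsilon^a$ with $p\nmid aq$. Apply (R4) to the lattice
$$\{(\delta,t)\in\Delta_q\times\mathbb R:\ \varepsilon^a(\delta)e(t)=1\}\subset G\times\mathbb R,$$
whose logarithm is additive. It shows that such a representation is $\pi_\ell$ with $\ell-a\ell_1$ integral on $q\mathfrak l^+$. By (6-1), $q\ell$ is regular, so $\mathfrak g_\ell\subset\mathfrak f\subset\mathfrak n$. Thus (b) holds as well, and Proposition 6.2 applies to $X^\sharp$. ∎

We can now state the main result.

**Theorem 6.4.** *Let $G$ be a connected simply connected nilpotent Lie group with a lattice. The following are equivalent.*

*(i) The stabilizers of the regular points of $\mathfrak g^*$ span $\mathfrak g$.*

*(ii) An ergodic probability preserving action of $G$ is an odometer if and only if it is locally faithful and has rational spectrum.*

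*(iii) Every $G$-odometer is spectrally determined.*

*Proof.* Theorem 6.1(i) gives (i)⇒(ii), and (ii)⇒(iii) is clear. Suppose that $\mathfrak f\ne\mathfrak g$. Choose a rational additive lattice $\mathfrak l\subset\mathfrak g$ preserved by every term of the Campbell–Hausdorff series. Theorem 6.3 applies to $\Gamma_n=\exp(3^n\mathfrak l)$ with $p=2$, so (iii) fails. ∎

**Corollary 6.5.** *An odometer of a real Heisenberg group of any dimension is spectrally determined if and only if it is transitive.*

*Proof.* Here $F=[G,G]$ is the center, and $\mathfrak g_\ell=\mathfrak f$ unless $\ell(\mathfrak f)=0$. Transitive odometers are covered by Theorem 6.1(ii). For the others, use Lemma 2.3 and Proposition 6.2 with $N=F$, $\theta=T_c$ and $\Gamma=\Gamma_1\langle c\rangle$, where $c\in F\setminus\Gamma_1$ and $c^2\in\Gamma_1$. ∎

**Example 6.6.** (1) Suppose that $\mathfrak g$ has a nondegenerate invariant symmetric form. This gives an invariant quadratic polynomial without nonzero periods, so (P2) holds. The algebras $\mathfrak h\ltimes\mathfrak h^*$, with $\mathfrak h$ any rational nilpotent Lie algebra, are of this kind. Hence every nilpotency class occurs.

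(2) Property (P2) holds for the free 3-step nilpotent group on two generators. If $[x,y]=w$, $[x,w]=z_1$ and $[y,w]=z_2$, then $w^2+2xz_2-2yz_1$ is invariant and has no nonzero periods. The quotient of this group by its center is the Heisenberg group.

(3) For the free 2-step nilpotent group on $r\ge2$ generators, (P2) holds exactly when $r$ is odd. Indeed, a skew form of maximal rank on $\mathbb R^r$ has zero kernel for even $r$, while for odd $r$ its kernel can be any line.

(4) Property (P2) fails for every non-Abelian $G$ with a lattice and one-dimensional center, in particular for the unitriangular groups of size at least $3$. If $W$ is non-central but central modulo the center, then $\mathfrak g_\ell$ commutes with $W$ for generic $\ell$, and hence so does $\mathfrak f$.

## 7. On isospectrality of odometers

The construction in this section is modelled on [LSU, Example 4.9] and [DL, Example 5.11].

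**Theorem 7.1.** *Let $G$ have a lattice. The $G$-odometers are isospectral if and only if $G$ is Abelian.*

*Proof.* The Abelian case is von Neumann's theorem. Let $G$ be non-Abelian, and take $\mathfrak l$ as in the proof of Theorem 6.4. Choose $W\in\mathfrak l$ which is not central but is central modulo the center. The operator $S=\operatorname{ad}W$ is nonzero, preserves $\mathfrak l$, commutes with $\operatorname{Ad}G$, and satisfies $S^2=0$.

Let $p_1<p_2<\cdots$ be primes. For $n\ge0$ put $q_n=p_1\cdots p_n$, $t_n=\sum_{i\le n}1/p_i$, and
$$\Gamma_n=\exp(q_n\mathfrak l),\qquad\Gamma_n'=\exp\big((1+t_nS)q_n\mathfrak l\big).$$
Both sequences decrease, because $(1+S/p_{n+1})q_{n+1}\mathfrak l\subset q_n\mathfrak l$. All these lattices are normal in $\Gamma_0=\Gamma_0'$.

The element $\exp(t_nW)$ conjugates $\Gamma_n$ to $\Gamma_n'$. A multiplicity in the Koopman representation of an odometer is the supremum of the multiplicities at its finite levels. So the two odometers have equivalent Koopman representations.

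Suppose that they are isomorphic. By Lemma 2.1 the isomorphism can be taken continuous, with each coordinate depending on a finite level. Let $(h_n\Gamma_n')_n$ be the image of the base point. Then $h_n\in h_0\Gamma_0$, so for every $n$ there is $m\ge n$ with $\Gamma_m\subset h_0\Gamma_n'h_0^{-1}$. In a basis of $\mathfrak l$, this says that the matrix
$$(q_m/q_n)(1-t_nS)\operatorname{Ad}(h_0)^{-1}$$
is integral.

The case $n=0$ shows that $\operatorname{Ad}(h_0)$ is rational, so it is $p_n$-integral for large $n$. Since $p_n\nmid q_m/q_n$, the matrix $t_nS$ is then $p_n$-integral. Hence $p_n$ divides all entries of $S$ for all large $n$, a contradiction. ∎

## 8. Concluding remarks and open problems

Theorem 5.2 uses only a frame and the spectrum of one operator. For instance, let $\mathfrak g$ have a nondegenerate invariant symmetric form. Then a framed ergodic action is an odometer as soon as the associated second order Casimir operator has pure point spectrum contained in $\mathbb Q$.

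The finite extension in Theorem 6.3 serves to keep the non-regular orbits away from the part of $L^2$ that is perturbed. We do not know in general when it can be omitted.

**Problem 8.1.** Which individual odometers with non-transitive $X/F$ are spectrally determined? Proposition 6.2 suggests that the answer involves the non-regular orbits in the spectrum.

**Problem 8.2.** For which connected solvable Lie groups with a lattice does (P2) hold?
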